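\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\uhs}{\mathcal{H}^3}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}_2}
\newcommand{\gen}{\mathsf{g}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Hyperbolic Cusps, Harmonic Forms, and\\ Anti-Self-Dual Deformations in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bishop and LeBrun proved that, for a surface $\Sigma$ of sufficiently large even genus, the scalar-flat K\"ahler product metrics on $\Sigma\times S^2$ have anti-self-dual deformations that are not conformally almost-K\"ahler. We prove this for every genus $\geq 2$. Our examples are stable under perturbation, and their self-dual harmonic $2$-forms vanish transversely along arbitrarily many circles. They come from a competition between two Fourier modes in the cusps of explicit hyperbolic $3$-manifolds. A separate twistor argument shows that $\CP_2\# k\CPbar$ carries a scalar-flat K\"ahler metric with a non-almost-K\"ahler anti-self-dual deformation exactly when $k\geq 11$.
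\end{abstract}

\section{Introduction}

A conformal class $[g]$ on an oriented $4$-manifold $M$ is {\em anti-self-dual} when the self-dual part $W_+$ of its Weyl curvature vanishes, or equivalently \cite{AHS} when its twistor space $S(\Lambda^+)$ is a complex manifold. Locally-conformally-flat metrics have this property, and so do scalar-flat K\"ahler metrics. The basic example for this paper is of both kinds. It is the product $\Sigma\times S^2$ of a compact hyperbolic surface with the unit sphere, and it exists precisely when $\Sigma$ has genus $\gen\geq 2$.

An anti-self-dual deformation of a K\"ahler metric is usually not conformally K\"ahler. (By a {\em deformation} we mean the endpoint of a piecewise smooth path of anti-self-dual conformal classes.) However, a small deformation always contains an {\em almost-K\"ahler} metric, that is, a metric compatible with a symplectic form. The reason is that a conformal class on a compact $4$-manifold contains such a metric if and only if it has a nowhere-zero self-dual harmonic $2$-form, and this is an open condition. All the manifolds in our theorems have $b_+=1$, so each conformal class has just one non-trivial self-dual harmonic $2$-form $\omega$, up to scale. The question is whether $\omega$ can acquire zeros under a large deformation.

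Bishop and LeBrun \cite{BL} discovered that it can. For the conformal structure on $\Sigma\times S^2$ defined by a quasi-Fuchsian group, they identified the zeros of $\omega$ with the critical points of a harmonic function on the associated hyperbolic $3$-manifold, which they named the {\em tunnel-vision function}. They then produced critical points by approximating a suitable Jordan curve by limit sets. This works for even genus $\gen\geq N$, where $N$ is unspecified, and the approximation inherently needs $\gen$ to be large. In their closing discussion they outlined how one might remove the parity condition, and announced that one critical point can be made non-degenerate. They also raised the possibility that there might be many critical points, and that these might occur in small genus. We know of no later work that settles these last two points. Our first result settles both, in the full range of genera.

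\begin{main}\label{mainA}
Let $\Sigma$ be a compact oriented surface of any genus $\gen\geq 2$, and let $n$ be any positive integer. Then there is a quasi-Fuchsian group $\pi_1(\Sigma)\hookrightarrow SO_+(3,1)\subset SO_+(5,1)$ for which the self-dual harmonic $2$-form of the associated conformal class $[g]$ on $\Sigma\times S^2$ vanishes transversely along at least $n$ disjoint circles. This $[g]$ is a locally-conformally-flat deformation of a scalar-flat K\"ahler product metric, but neither $[g]$ nor any conformal class in some $C^\infty$ neighborhood of $[g]$ contains an almost-K\"ahler metric.
\end{main}

The second main theorem of \cite{BL} concerns LeBrun's scalar-flat K\"ahler metrics on blown-up ruled surfaces \cite{L}, and it improves in the same way.

\begin{main}\label{mainB}
For all $\gen\geq 2$, $k\geq 2$ and $n\geq 1$, the manifold $(\Sigma\times S^2)\# k\CPbar$ carries a scalar-flat K\"ahler metric with an anti-self-dual deformation $[g]$ whose self-dual harmonic $2$-form vanishes transversely along at least $n$ disjoint circles. The class $[g]$ is constructed from $k$ points in a quasi-Fuchsian $3$-manifold, and no conformal class in some $C^\infty$ neighborhood of $[g]$ contains an almost-K\"ahler metric.
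\end{main}

This construction is unavailable when $k=1$, and it says nothing about simply connected manifolds. For these cases we use a different argument, based on the gluing theorems of Donaldson--Friedman \cite{DF} and Kim--Pontecorvo \cite{KP}.

\begin{main}\label{mainC}
Each of the following manifolds carries a scalar-flat K\"ahler metric with an anti-self-dual deformation that contains no almost-K\"ahler metric:
\begin{itemize}
\item $(\Sigma\times S^2)\# k\CPbar$, for $\gen\geq 2$ and $k\geq 1$;
\item $(T^2\times S^2)\# k\CPbar$, for $k\geq 3$;
\item $\CP_2\# k\CPbar$, for $k\geq 11$.
\end{itemize}
The assertion is false for $\CP_2\# k\CPbar$ when $k\leq 10$.
\end{main}

The idea behind Theorems \ref{mainA} and \ref{mainB} is as follows. Kerckhoff and Thurston \cite{KT} showed that quasi-Fuchsian manifolds of fixed genus can converge to manifolds with rank-two cusps. In such a cusp, a bounded harmonic function is a constant plus a sum of exponentially decaying Fourier modes. If the slowest mode has a tiny non-zero coefficient, it overtakes the next mode only far out in the cusp, and non-degenerate critical points appear where the two balance. We build limit manifolds of genus two with many cusps, in which a symmetry would kill the slowest mode, and we break that symmetry slightly. Maximum principles then show that both relevant coefficients are non-zero.

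\section{Right-Angled Polyhedra and Cusped Manifolds}\label{polyhedra}

We use the upper-half-space model of $\uhs$, with coordinate $\zeta\in\CC$ on the boundary plane. Each round disk or half-plane in $\CC$ bounds a hyperbolic half-space, and we describe a polyhedron by listing the disks whose half-spaces are removed. The {\em free boundary} of the polyhedron is the open subset of $\CP_1$ left uncovered by these closed disks. Faces carry the same names as their disks.

Set $\lambda=(1+\sqrt2)^2$. For $j\in\ZZ$, let
\begin{itemize}
\item $A=\{\operatorname{Im}\zeta\leq 0\}$ and $E=\{\operatorname{Re}\zeta\leq 0\}$;
\item $B_j$ be the disk with diameter $[\lambda^{j-1},\lambda^j]$, and $D_j=iB_j$;
\item $C_j$ be the disk with center $(1+i)\lambda^j$ and radius $\lambda^j$.
\end{itemize}
The disk $C_j$ lies in the annulus $\lambda^{j-1/2}\leq|\zeta|\leq\lambda^{j+1/2}$ and touches the axes at $\lambda^j$ and $i\lambda^j$. The disks $C_{j-1}$ and $C_j$ are tangent at
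$$v_j=\lambda^{j-1/2}e^{i\pi/4}.$$
After rescaling so that $|v_j|=1$, these two disks have radii $\sqrt2\mp1$, while $B_j$ and $D_j$ have radius $1$ and centers $\sqrt2$ and $i\sqrt2$. Thus $B_j$ lies in the sector $|\arg\zeta|\leq\pi/4$ and is tangent to $D_j$ at $v_j$. It follows that any two of our disks are disjoint, tangent, or orthogonal.

Inversion in the unit circle about $v_j$, in this rescaled picture, turns the two tangent pairs into two pairs of parallel half-planes. Their separations are $\frac1{2(\sqrt2-1)}+\frac1{2(\sqrt2+1)}=\sqrt2$ and $\frac12+\frac12=1$. Hence there are upper-half-space coordinates $(x,y,z)$ in which $v_j=\infty$ and
\begin{equation}\label{coords}
C_{j-1}=\{x\leq0\},\quad C_j=\{x\geq\sqrt2\},\quad D_j=\{y\leq0\},\quad B_j=\{y\geq1\}.
\end{equation}
Here $A$ and $E$ become the disks whose diameters are the long sides of the rectangle $[0,\sqrt2]\times[0,1]$. They cover all of this rectangle except for two triangles, which have vertices at the images of $\zeta=0$ and $\zeta=\infty$. So the four disks \eqref{coords} cover the part of the first quadrant where $\lambda^{j-1}\leq|\zeta|\leq\lambda^j$.

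For integers $p<q$, let $P[p,q]$ be the right-angled polyhedron defined by $A$, $E$, the $C_j$ with $p\leq j\leq q$, and the $B_j,D_j$ with $p<j\leq q$. Its free boundary consists of two triangles. The {\em lower} one has sides on $A,E,C_p$, and its images under the group generated by reflections in these three sides tile the disk $|\zeta|<\lambda^p$. The {\em upper} one has sides on $A,E,C_q$, and its images similarly tile the disk $|\zeta|>\lambda^q$.

Now fix $n\geq1$ and $0<r<1/6$. For $s\in\{r,2r\}$, let $P(r,s)\subset P[0,n]$ be the polyhedron obtained by also removing four small disks, with the following diameters:
$$B^-:\ [1-r,1],\qquad D^-:\ i[1-r,1],$$
$$B^+:\ [\lambda^n,\lambda^n+s],\qquad D^+:\ i[\lambda^n,\lambda^n+r].$$
This polyhedron is again right-angled. Its free boundary consists of a lower and an upper pentagon, each with sides of types $A,B,C,D,E$ in cyclic order. Its ideal vertices are the $v_j$ for $1\leq j\leq n$, and the points $\lambda^j$, $i\lambda^j$ for $0\leq j\leq n$. All of them have rectangular links. Notice that the faces of type $D$ do not depend on $s$.

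The combinatorics is that of a slit prism. Let $\Pi$ be a pentagon with sides labeled $A,\ldots,E$, and remove from $\Pi\times[-1,n+1]$ the horizontal segments
\begin{equation}\label{slits}
C\times\{j-\tfrac12\}\quad(1\leq j\leq n),\qquad B\times\{j\},\ \ D\times\{j\}\quad(0\leq j\leq n).
\end{equation}
The result is homeomorphic, respecting the types of faces, to the closure of $P(r,s)$ in the closed ball, minus its ideal vertices. The three kinds of slit correspond to $v_j$, $\lambda^j$ and $i\lambda^j$.

We now glue eight polyhedra together by the standard coloring method; cf.\ \cite{V}. Assign basis vectors of $\ZZ_2^3$ to the types of faces by
$$A,C\mapsto e_1,\qquad B,E\mapsto e_2,\qquad D\mapsto e_3,$$
so that adjacent faces have different colors. For $\epsilon\in\ZZ_2^3$, let $P_\epsilon$ be a copy of $P(r,r)$ if $\epsilon_3=0$, and a copy of $P(r,2r)$ if $\epsilon_3=1$. Glue each face of $P_\epsilon$ of color $e_i$ to the same face of $P_{\epsilon+e_i}$ by the identity, and call the result $N_r$.

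\begin{lem}\label{topology}
The space $N_r$ is a complete, orientable, geometrically finite hyperbolic $3$-manifold without rank-one cusps. It is homeomorphic to $(\Sigma_2\times\RR)-L$, where $\Sigma_2$ has genus two and $L$ is a finite disjoint union of simple closed curves, each lying in a level surface $\Sigma_2\times\{t\}$.
\end{lem}

\begin{proof}
Four right angles meet along each edge, and small horospherical cross-sections of the ideal vertices match up because the gluing maps are identities. So $N_r$ is a complete hyperbolic manifold, oriented by the parity of $\epsilon_1+\epsilon_2+\epsilon_3$. It is geometrically finite because the polyhedra are finite-sided, and its cusps have rank two because the vertex links are compact. The same gluing rule turns eight copies of $\Pi$ into a closed connected orientable surface of Euler characteristic $8(1-\frac52+\frac54)=-2$. The copies of the slits \eqref{slits} fit together to form $L$.
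\end{proof}

\section{Harmonic Functions and Fourier Coefficients}

Let $X$ be either $N_r$ or a quasi-Fuchsian manifold; throughout, quasi-Fuchsian groups are understood to be convex-co-compact and isomorphic to closed surface groups. The conformal boundary of $X$ has two components $\Sigma_\pm$. For $N_r$, we take $\Sigma_+$ to be the union of the upper pentagons. Following \cite{BL}, the {\em tunnel-vision function} $f$ of $X$ is the bounded harmonic function tending to $1$ at $\Sigma_+$ and to $0$ at $\Sigma_-$. Its lift to $\uhs$ is the Poisson integral of the indicator function of the preimage $\Omega_+\subset\CP_1$ of $\Sigma_+$. It is unique, because a bounded harmonic function on $\uhs$ is the Poisson integral of its boundary values, and the limit set has measure zero by Ahlfors' theorem on geometrically finite groups \cite{Ah}.

Let $F_r$ and $F_r'$ be the lifts to $\uhs$ of the tunnel-vision function of $N_r$ obtained by developing from $P_0=P(r,r)$ and from $P_{e_3}=P(r,2r)$, respectively. Translation of the index $\epsilon$ by $e_1$ or $e_2$ is an isometry of $N_r$ that preserves $f$. By analytic continuation, we therefore have:
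\begin{enumerate}
\item[(I)] $F_r$ is invariant under reflection in each face of $P(r,r)$ that is not of type $D$, and the same holds for $F_r'$ and $P(r,2r)$;
\item[(II)] $F_r'=F_r\circ R$, where $R$ is the reflection in any face of type $D$.
\end{enumerate}

Fix $j\in\{1,\ldots,n\}$ and use the coordinates \eqref{coords}, which do not depend on $r$. By (I) and (II), $F_r$ is even across each of the planes $x=0$, $x=\sqrt2$ and $y=\pm1$. The eight copies of $v_j$ form one cusp of $N_r$, with cross-section $\RR^2/(2\sqrt2\,\ZZ\times4\ZZ)$. Put
$$\alpha=\pi/\sqrt2,\qquad\beta=\pi/2.$$
The boundary values of $F_r$ have a Fourier expansion in the functions $\cos(p\alpha x)\cos(q\beta(y-1))$, $p,q\geq0$, with coefficients bounded by $4$. Since Laplace's equation reads $u_{xx}+u_{yy}+u_{zz}-u_z/z=0$, the bounded harmonic extension of a mode of frequency $\kappa=\sqrt{p^2\alpha^2+q^2\beta^2}$ is obtained by multiplying it by $K(\kappa z)$. Here $K(t)=tK_1(t)$, where $K_1$ is the modified Bessel function. Thus $K>0$, $K(0)=1$, and
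\begin{equation}\label{bessel}
K^{(m)}(t)\sim(-1)^m\sqrt{\pi t/2}\;e^{-t}\qquad\text{as }t\to\infty,\quad m=0,1,2.
\end{equation}
The lowest non-zero frequencies are $\beta<\alpha<\pi\sqrt3/2$, and $5/2$ lies between the last two. Therefore
\begin{equation}\label{fourier}
F_r=c_j(r)+a_j(r)K(\alpha z)\cos\alpha x+b_j(r)K(\beta z)\sin\beta y+O(e^{-5z/2})
\end{equation}
for $z\geq1$. The error estimate is uniform in $r$, and also holds for the first and second derivatives in $(x,y,z)$.

We will determine the signs of $a_j$ and $b_j$ using the following maximum principle, in which $\partial_\nu$ is the outward normal derivative.

\begin{lem}\label{maximum}
Let $P$ be a finite-sided right-angled polyhedron with non-empty free boundary, and let $w$ be a bounded harmonic function on $\uhs$. Suppose that $w$ has a non-negative limit at each point of the free boundary, and that on each face of $P$ either $w\equiv0$ or $\partial_\nu w\geq0$. Then either $w\equiv0$, or $w>0$ on the interior of $P$.
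\end{lem}

\begin{proof}
Choose a smooth convex function $\eta$ that vanishes on $[0,\infty)$ and is positive on $(-\infty,0)$. Then $u=\eta(w)$ is bounded, non-negative and subharmonic, and $\partial_\nu u\leq0$ on every face. Hence $\int_P\langle\nabla u,\nabla\varphi\rangle\leq0$ for every test function $\varphi\geq0$ on $\uhs$. Extending $u|_P$ by the reflection group of $P$ thus gives a bounded subharmonic function on $\uhs$. This extension tends to zero at every point of every translate of the free boundary, and these translates have full measure \cite{Ah}. The sub-mean-value inequality on large spheres and dominated convergence now show that it vanishes. So $w\geq0$ on $P$, and the strong maximum principle finishes the proof.
\end{proof}

We first show that the difference between $P(r,r)$ and $P(r,2r)$ is felt by the slowest mode in every one of our $n$ cusps.

\begin{lem}\label{slow}
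For $0<r<1/6$ and $1\leq j\leq n$, we have $b_j(r)>0$.
\end{lem}

\begin{proof}
Consider $w=F_r-F_r'$ on $P(r,2r)\subset P(r,r)$. It tends to zero at the free boundary. By (II), it vanishes on the faces of type $D$. By (I), it satisfies $\partial_\nu w=0$ on all remaining faces except $B^+$, where $\partial_\nu w=\partial_\nu F_r$. We claim that this last derivative is positive.

Use the boundary coordinate $\xi=1/(\zeta-\lambda^n)$, and write $t=\operatorname{Re}\xi$. Then $A$ and $C_n$ become half-planes bounded by horizontal lines. The disk $B_n$ becomes $\{t\leq-1/d\}$, where $d=\lambda^n-\lambda^{n-1}>1$, and the disk $B^+$ of $P(r,s)$ becomes $\{t\geq1/s\}$. Every other defining disk is at distance greater than $1$ from $\lambda^n$, and so is mapped into $|\xi|<1$. Thus $P(r,r)$ lies over a rectangle, and the part of that rectangle where $1<t<1/r$ belongs to the upper pentagon.

By (I), $F_r$ is invariant under reflection in all four sides of this rectangle. The boundary function $\chi\geq0$ of $1-F_r$ is therefore $2\ell$-periodic in $t$, where $\ell=1/r+1/d$, and it vanishes on the whole strip $1<t<2/r-1$. Modulo $2\ell$, it is thus supported in $-3\leq t\leq1$. The Poisson formula now gives
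$$1-F_r(\xi,z)=\frac{z^2}{\pi}\int_{-3\leq\operatorname{Re}\xi'\leq1}Q_c(t-\operatorname{Re}\xi')\,\chi(\xi')\,d^2\xi',$$
where $c=z^2+(\operatorname{Im}(\xi-\xi'))^2$ and
$$Q_c(\tau)=\sum_{m\in\ZZ}\frac1{((\tau+2m\ell)^2+c)^2}=\int_0^\infty ue^{-cu}\sum_{m\in\ZZ}e^{-u(\tau+2m\ell)^2}\,du.$$
By Poisson summation and Jacobi's triple product, the last sum is a positive multiple of $\prod_{m\geq1}(1+2q^{2m-1}\cos(\pi\tau/\ell)+q^{4m-2})$ for some $q\in(0,1)$. Hence $Q_c'<0$ on $(0,\ell)$. On the face in question, $t=1/(2r)$, so
$$t-\operatorname{Re}\xi'\in\left[\tfrac1{2r}-1,\tfrac1{2r}+3\right]\subset(0,\ell)$$
because $r<1/6$. Since $\chi\not\equiv0$, we get $\partial F_r/\partial t>0$ there, which is the claim.

Lemma \ref{maximum} now shows that $w>0$ inside $P(r,2r)$. In the coordinates \eqref{coords}, we have $w=F_r(x,y,z)-F_r(x,-y,z)$. For large $z$, it follows that
$$\sqrt2\,b_j(r)K(\beta z)=\int_{-1}^1\!\int_0^{\sqrt2}F_r\sin\beta y\,dx\,dy=\int_0^1\!\int_0^{\sqrt2}w\sin\beta y\,dx\,dy>0,$$
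as required.
\end{proof}

Next we show that this mode fades away as $r\to0$, while the second mode does not. The latter assertion is proved by Alexandrov's reflection method \cite{Al}.

\begin{lem}\label{fast}
There is a sequence $r\to0$ along which, for each $j=1,\ldots,n$, the coefficient $b_j(r)$ tends to zero and $a_j(r)$ tends to a negative limit.
\end{lem}

\begin{proof}
Choose a sequence $r\to0$ along which the boundary functions of $F_r$ and $F_r'$ converge weak-$*$ in $L^\infty$. Then $F_r\to F$ and $F_r'\to F'$ locally uniformly, where $F,F':\uhs\to[0,1]$ are harmonic. Both limits have boundary values $1$ on the upper triangle of $P[0,n]$ and $0$ on the lower one, and they inherit (I) and (II) for the faces of $P[0,n]$. Applying Lemma \ref{maximum} to $\pm(F-F')$ gives $F=F'$. Hence $F$ is invariant under reflection in {\em all} faces of $P[0,n]$. In particular, $F$ is even in $y$ in the coordinates \eqref{coords}, so $b_j(r)\to0$. It also follows that the boundary function of $F$ equals $1$ on $|\zeta|>\lambda^n$ and $0$ on $|\zeta|<1$.

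Let $U$ be any round disk in $|\zeta|\geq\lambda^n$, and let $R_U$ be the reflection in the hemisphere over it. Then $F-F\circ R_U$ vanishes on the hemisphere and has non-negative boundary values on $U$, so it is non-negative on the half-space over $U$. Thus the derivative of $F$ along the normal pointing into this half-space is $\geq0$. For a disk in $|\zeta|\leq1$, the same argument shows that this derivative is $\leq0$.

Now let $\rho$ be the reflection in the hemisphere over $|\zeta|=\lambda^{j-1/2}$. It preserves $A$ and $E$, and sends $C_m,B_m,D_m$ to $C_{2j-1-m},B_{2j-m},D_{2j-m}$. Choose $p\leq0$ and $q\geq n$ with $p+q=2j-1$, so that $\rho$ preserves $P[p,q]$. Let $H$ be the half of $P[p,q]$ outside the hemisphere; this is again a right-angled polyhedron.

The function $w=F-F\circ\rho$ vanishes on the hemisphere and tends to $1$ at the free boundary of $H$. Any other face of $H$ comes either from a defining disk of $P[0,n]$ or from a disk in $|\zeta|\geq\lambda^n$, so $\partial_\nu F\geq0$ on it. Its image under $\rho$ comes either from a defining disk of $P[0,n]$ or from a disk in $|\zeta|\leq1$, so $\partial_\nu F\leq0$ on the image. Hence $\partial_\nu w\geq0$, and Lemma \ref{maximum} gives $w>0$ inside $H$.

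In the coordinates \eqref{coords}, $\rho$ is the reflection $x\mapsto\sqrt2-x$, and $H$ lies on the side $x\geq1/\sqrt2$. For large $z$, we therefore have
$$\sqrt2\,K(\alpha z)\lim a_j(r)=\int_{-1}^1\!\int_0^{\sqrt2}F\cos\alpha x\,dx\,dy=2\int_0^1\!\int_{1/\sqrt2}^{\sqrt2}w\cos\alpha x\,dx\,dy,$$
and the last integral is negative.
\end{proof}

\section{Critical Points and Dehn Filling}

We can now balance the two modes against each other.

\begin{prop}\label{cusped}
For some $r\in(0,1/6)$, the tunnel-vision function of $N_r$ has at least $2n$ non-degenerate critical points.
\end{prop}

\begin{proof}
Let $r\to0$ along the sequence of Lemma \ref{fast}, and fix $j$. The ratio $K(\beta z)/K(\alpha z)$ is continuous, equals $1$ at $z=0$, and tends to infinity with $z$. By Lemmas \ref{slow} and \ref{fast}, there are therefore heights $z_r\to\infty$ with
$$\beta\,b_j(r)K(\beta z_r)=\alpha\,|a_j(r)|K(\alpha z_r).$$
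Since $|a_j(r)|$ is bounded away from zero and $\alpha<5/2$, equations \eqref{bessel} and \eqref{fourier} show that
$$\frac{F_r(x,y,z_r+t)-c_j(r)}{|a_j(r)|K(\alpha z_r)}\longrightarrow-e^{-\alpha t}\cos\alpha x+\frac\alpha\beta\,e^{-\beta t}\sin\beta y$$
in $C^2$ on compact sets. The limit has critical points at $(x,y,t)=(0,1,0)$ and $(\sqrt2,-1,0)$, with Hessians
$$\pm\operatorname{diag}\left(\alpha^2,\,-\alpha\beta,\,\alpha\beta-\alpha^2\right).$$
These are invertible because $\alpha\neq\beta$. So, far enough along the sequence, $F_r$ has non-degenerate critical points near $(0,1,z_r)$ and $(\sqrt2,-1,z_r)$. They project to two distinct points of the $j^{\rm th}$ cusp. There are only $n$ values of $j$, so one $r$ works for all of them.
\end{proof}

To return to quasi-Fuchsian manifolds, we use the filling theorem, which rests on work of Hodgson--Kerckhoff, Bromberg, and Brock--Bromberg \cite{HK,BB}. We need it in the following form \cite[Theorem 1.2 and Corollary 4.13]{M}.

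\begin{thm}[Filling theorem]\label{filling}
Let $N$ be a geometrically finite hyperbolic $3$-manifold without rank-one cusps. Let $J>1$, and let $\varepsilon>0$ be smaller than the Margulis constant. If a sufficiently long slope is chosen on each cusp, then the resulting Dehn filling $X$ has a convex-co-compact hyperbolic metric. Moreover, there is a $J$-bi-Lipschitz diffeomorphism from the complement of the $\varepsilon$-thin cusps of $N$ onto the complement of the $\varepsilon$-Margulis tubes about the core curves in $X$.
\end{thm}

\begin{thm}\label{critical}
For every $\gen\geq2$ and $n\geq1$, there is a quasi-Fuchsian manifold of genus $\gen$ whose tunnel-vision function has at least $2n(\gen-1)$ non-degenerate critical points.
\end{thm}

\begin{proof}
A surface of genus $\gen$ covers $\Sigma_2$ with degree $\gen-1$, and tunnel-vision functions pull back under finite covers. So we may assume that $\gen=2$.

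Let $N=N_r$ be as in Proposition \ref{cusped}, with tunnel-vision function $f$. On each component of the link $L$ of Lemma \ref{topology}, take the slope given by a meridian plus $m$ longitudes, where the longitude lies in the level surface. Filling along these slopes amounts to cutting $\Sigma_2\times\RR$ along level surfaces and regluing by powers of Dehn twists, so the result is again $\Sigma_2\times\RR$. For large $m$, Theorem \ref{filling} thus gives quasi-Fuchsian manifolds $X_m$ of genus two. It also gives $J_m$-bi-Lipschitz embeddings $\phi_m$ into $X_m$, with $J_m\to1$, defined outside cusp neighborhoods that leave every compact subset of $N$. We may assume that $J_m<2$. Label the ends of $X_m$ using $\phi_m$, and let $f_m$ be its tunnel-vision function.

The Poisson formula gives $|\nabla f_m|\leq2$, so a subsequence of $f_m\circ\phi_m$ converges locally uniformly to some $u:N\to[0,1]$. Let $U\subset N$ be a small ball, identified with a ball in $\uhs$. We can choose the covering maps $\uhs\to X_m$ so that lifts of $\phi_m|_U$ converge uniformly to the inclusion. The lifts of the $f_m$ then converge uniformly to $u$ on $U$. Since they are harmonic, so is $u$, and the convergence is smooth on compact subsets of $U$.

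We claim that $u=f$. Each boundary component of the convex core of $X_m$ is incompressible, and is intrinsically a hyperbolic surface of area $4\pi$. So each of its points lies on an essential loop of length at most some universal constant $L_0$. Given $R>0$, choose a connected neighborhood $W$ of the end $\Sigma_+$ of $N$ such that every ball of radius $2(R+L_0)$ centered in $W$ is embedded and avoids the cusp neighborhoods. The injectivity radius of $X_m$ is then at least $R+L_0$ on $\phi_m(W)$, so this set has distance at least $R$ from the boundary of the convex core. Being a connected neighborhood of the positive end, it lies outside the core, on the positive side. Each of its points therefore lifts to a point at depth at least $R$ in a half-space whose disk at infinity lies in $\Omega_+$. Hence
$$f_m\circ\phi_m\geq\tfrac12(1+\tanh R)\quad\text{on }W.$$
Thus $u\to1$ at $\Sigma_+$, and similarly $u\to0$ at $\Sigma_-$. Uniqueness now gives $u=f$.

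Finally, choose disjoint small balls about $2n$ non-degenerate critical points of $f$. Such points persist under $C^2$-small perturbations. So, for large $m$ in our subsequence, $f_m$ has a non-degenerate critical point in the image of each ball.
\end{proof}

\section{Zeros of Self-Dual Harmonic Forms}

We now recall what we need from \cite{BL}. Let $(X,h)\approx\Sigma\times\RR$ be a quasi-Fuchsian manifold with tunnel-vision function $f$. A set of $k\geq0$ distinct points $p_1,\ldots,p_k\in X$ is {\em quantizable} if $\sum f(p_j)\in\ZZ$. In this case, put $V=1+\sum G_{p_j}$, where the Green's functions are normalized by $\Delta G_p=2\pi\delta_p$. Then $\star dV$ is the curvature of a connection $\theta$ on a circle bundle $\varpi:\mathcal P\to X-\{p_1,\ldots,p_k\}$. When $k=0$, we take the trivial connection.

By \cite[\S3]{BL}, the conformal class of $Vh+V^{-1}\theta^2$ extends to an anti-self-dual class $[g]$ on a compactification $M\approx(\Sigma\times S^2)\#k\CPbar$ of $\mathcal P$. When $k=0$, this is the locally-conformally-flat quotient of the domain of discontinuity of $\pi_1(X)$ in $S^4$. When $X$ is Fuchsian, $[g]$ contains a scalar-flat K\"ahler metric \cite{L}, which for $k=0$ is the product metric. In all cases, by \cite[Proposition 4.2]{BL}, the self-dual harmonic $2$-form of $[g]$ is given on $\mathcal P$ by
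\begin{equation}\label{omega}
\omega=df\wedge\theta+V\star df.
\end{equation}

\begin{proof}[Proof of Theorems \ref{mainA} and \ref{mainB}]
Let $X$ be given by Theorem \ref{critical}. By Bers' theorem \cite{Be}, there is a smooth path $X_t$, $t\in[0,1]$, of quasi-Fuchsian manifolds from a Fuchsian one to $X$. If $k=0$, this already gives a path of locally-conformally-flat structures starting at a product metric.

If $k\geq2$, we carry a configuration along as in \cite[\S5]{BL}. It is shown there that, for some $\delta\in(0,\frac12)$, the regions $f_t<\delta$ and $f_t>1-\delta$ contain no critical points, and can be identified with products, smoothly in $t$, so that $f_t$ is the projection to the interval. Using these identifications, place $k-1$ distinct points on the level $f_t=\delta/k$, and one point on the level $f_t=1-(k-1)\delta/k$. The values sum to $1$, so these configurations are quantizable, and they avoid all critical points. We thus obtain a path of anti-self-dual structures that starts at a scalar-flat K\"ahler metric.

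In either case, let $[g]$ be the endpoint. The map $\psi\mapsto\psi\wedge\theta+V\star\psi$ is a bundle isomorphism $\varpi^*T^*X\to\Lambda^+$ over $\mathcal P$. By \eqref{omega}, $\omega$ therefore vanishes transversely along the fiber over each non-degenerate critical point of $f$. This gives at least $n$ disjoint circles.

Since the space of self-dual harmonic forms has constant dimension, any metric $g'$ that is $C^\infty$-close to $g$ has a self-dual harmonic form that is $C^1$-close to $\omega$. Identifying $\Lambda^+_{g'}$ with $\Lambda^+_g$ by projection, we see from transversality that this form also vanishes on at least $n$ circles. As $b_+(M)=1$, the class $[g']$ contains no almost-K\"ahler metric.
\end{proof}

\section{Blow-Ups and Rational Surfaces}

For Theorem \ref{mainC}, we attach $\CPbar$ to a scalar-flat K\"ahler surface $(Y,J)$, and then rotate the gluing until the blow-up of $(Y,J)$ has become the blow-up of $(Y,-J)$. The gluing theory is that of \cite{DF,KP,LS}. It was used by I.~Kim \cite{K2} for the opposite purpose of constructing almost-K\"ahler metrics.

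Suppose that $Y$ is a compact scalar-flat K\"ahler surface with $c_1\neq0$ in real cohomology, and that $Y$ either is non-minimal or has no non-zero holomorphic vector fields. Then $b_+(Y)=1$, and the twistor space $Z_1$ of $Y$ satisfies $H^2(Z_1,\Theta)=0$ by LeBrun--Singer \cite{LS}. The complex structures $\pm J$ define disjoint divisors $S_1,\bar S_1\subset Z_1$. The twistor space $Z_2$ of $\CPbar$ is the flag manifold, which also has $H^2(Z_2,\Theta)=0$. Fix real twistor lines $\ell_i\subset Z_i$. Then $\ell_2$ is the transverse intersection of two conjugate divisors $S_2,\bar S_2$. These are pulled back from lines by the two projections $Z_2\to\CP_2$, and have degree one on twistor lines.

Let $\tilde Z_i$ be the blow-up of $Z_i$ along $\ell_i$, with exceptional quadric $Q_i\cong\ell_i\times\CP_1$. We keep the same names for the proper transforms of our divisors. Let $\Phi$ be the space of isomorphisms $Q_1\to Q_2$ that interchange the factors and respect the real structures. It is a copy of $SO(3)\times SO(3)$, and so is connected. Each $\varphi\in\Phi$ defines a normal-crossing space $Z_\varphi=\tilde Z_1\cup_\varphi\tilde Z_2$.

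The divisor $S_1$ meets $Q_1$ in a curve $\{\mathrm{pt}\}\times\CP_1$, while $S_2$ meets $Q_2$ in a curve $\ell_2\times\{\mathrm{pt}\}$. So there is a $\varphi_0\in\Phi$ that matches $S_1$ with $S_2$, and likewise a $\varphi_1\in\Phi$ that matches $\bar S_1$ with $S_2$. We use the following two results.

\begin{description}
\item[Donaldson--Friedman \cite{DF}.] Each $Z_\varphi$ has a versal deformation, compatible with the real structure, whose base and total space are smooth. Near the double locus it has the form $uv=t$, where $t$ is a coordinate on the base. The fibers over small real points with $t\neq0$ are twistor spaces of anti-self-dual structures on $Y\#\CPbar$.

\item[Kim--Pontecorvo \cite{KP}.] The space $Z_{\varphi_0}$ has a real one-parameter smoothing, with smooth total space, over which the divisors $S_1\cup S_2$ and $\bar S_1\cup\bar S_2$ extend. The nearby real smooth fibers are twistor spaces of scalar-flat K\"ahler metrics, and the two divisors become the sections given by the complex structure and its negative. The same result for $(Y,-J)$ applies to $Z_{\varphi_1}$ and $\bar S_1\cup S_2$.
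\end{description}

\begin{prop}\label{rotate}
If $Y$ is as above, then $Y\#\CPbar$ carries a scalar-flat K\"ahler metric with an anti-self-dual deformation that contains no almost-K\"ahler metric.
\end{prop}

\begin{proof}
The class $[S_i]-[\bar S_i]\in H^2(Z_i,\RR)$ vanishes on $\ell_i$, so its pull-back to $\tilde Z_i$ vanishes on $Q_i$. This pull-back is also the difference of the proper transforms. By Mayer--Vietoris, it extends uniquely by zero to a class $\sigma_i\in H^2(Z_\varphi,\RR)$, and hence to all small deformations of $Z_\varphi$.

Both $\sigma_i$ are non-zero on every small smoothing. Indeed, $[S_2]\neq[\bar S_2]$ in the flag manifold, and $[S_1]-[\bar S_1]$ restricts to $c_1(Y)$ on $S_1$, whose normal bundle is anti-canonical. By general position, each class is therefore detected by a $2$-cycle in $Z_i-\ell_i$, and this cycle persists in the smoothing.

The small real points with $t\neq0$ in the versal base of $Z_\varphi$ form two half-balls, which we call the {\em sides} of $\varphi$. If $\varphi'$ is near $\varphi$, then $Z_{\varphi'}$ is the fiber over a real point of $\{t=0\}$. Near this point, the family is induced from the versal family of $Z_{\varphi'}$ by a real map. That map is transverse to the hypersurface of singular fibers, because the total space is smooth. The two sides of $\varphi$ are thus paired with the two sides of $\varphi'$ so that paired sides contain isomorphic twistor spaces, with the same classes $\sigma_1,\sigma_2$. Since $\Phi$ is connected, a finite chain of such pairings leads from a side of $\varphi_0$ to a side of $\varphi_1$.

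The Kim--Pontecorvo families also have smooth total space, so they meet both sides of $\varphi_0$ and of $\varphi_1$, respectively. We thus obtain a path $[g_s]$, $s\in[0,1]$, of anti-self-dual structures joining the two K\"ahler metrics, along which $\sigma_1$ and $\sigma_2$ are locally constant.

An orientation-compatible orthogonal almost-complex structure $I$ is a section of the twistor fibration. Let $\delta(I)$ be the Poincar\'e dual of this section minus that of the section $-I$. For the K\"ahler structures $I_0$ and $I_1$ at the two ends of our path, the description of the divisors gives
$$\delta(I_0)=\sigma_1+\sigma_2,\qquad\delta(I_1)=-\sigma_1+\sigma_2.$$
Since $b_+=1$, we can choose non-trivial self-dual harmonic forms $\omega_s$ continuously in $s$, and at the two ends these are multiples of the K\"ahler forms. If no $\omega_s$ had a zero, they would define a continuous path of almost-complex structures from $\pm I_0$ to $\pm I_1$. This would force $\sigma_1+\sigma_2=\pm(\sigma_2-\sigma_1)$, which is impossible because both $\sigma_i$ are non-zero. So some $[g_s]$ contains no almost-K\"ahler metric.
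\end{proof}

The opposite behavior on $\CP_2\#10\CPbar$ follows from standard deformation theory; compare \cite{K1,LS}. We include the short argument.

\begin{prop}\label{ten}
Every anti-self-dual deformation of a scalar-flat K\"ahler metric on $\CP_2\#10\CPbar$ contains a scalar-flat K\"ahler metric.
\end{prop}

\begin{proof}
We show that this condition is closed and open along any path of anti-self-dual structures. The lowest eigenvalue of the conformal Laplacian is continuous, so a limit of scalar-flat classes contains a scalar-flat metric. The Weitzenb\"ock formula then makes $\omega$ parallel, so this metric is K\"ahler.

For openness, let $S$ be the divisor in the twistor space defined by a scalar-flat K\"ahler structure. Since $c_1^2=-1$ and $c_1\cdot[\omega]=0$, neither $K_S^{-1}$ nor $K_S^2$ has a non-zero section. Serre duality and Riemann--Roch then give $h^1(K_S^{-1})=-(1+c_1^2)=0$. As $K_S^{-1}$ is the normal bundle of $S$, Kodaira's stability theorem \cite{Ko} shows that $S$ persists in nearby twistor spaces. It remains a section of the twistor fibration, so the nearby conformal classes are Hermitian. Finally, a compact anti-self-dual Hermitian surface with even $b_1$ is conformal to a scalar-flat K\"ahler surface, by Boyer's theorem \cite{Bo}.
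\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
For $\gen\geq2$, start with the flat $\CP_1$-bundle $Y\approx\Sigma\times S^2$ defined by an irreducible representation $\pi_1(\Sigma)\to SU(2)$. Its locally product metric is scalar-flat K\"ahler, and it has no non-zero holomorphic vector fields. In the other two cases, start with the scalar-flat K\"ahler metrics of Rollin and Singer \cite{RS} on $(T^2\times S^2)\#2\CPbar$ and $\CP_2\#10\CPbar$. Each application of Proposition \ref{rotate} produces another non-minimal scalar-flat K\"ahler surface, so induction gives all the listed manifolds.

For the last assertion, a scalar-flat K\"ahler surface that is not Ricci-flat has $c_1^2<0$. Hence $\CP_2\#k\CPbar$ has no scalar-flat K\"ahler metric when $k\leq9$. The case $k=10$ is Proposition \ref{ten}.
\end{proof}

We end by noting some limits of these results. The argument for Theorem \ref{mainC} is topological, and does not show that the zeros it produces are transverse. We have not treated the non-trivial $S^2$-bundle over $\Sigma$, or $(T^2\times S^2)\#k\CPbar$ for $k=1,2$. Finally, our quasi-Fuchsian examples are obtained by twisting a very large number of times, and we do not address the question in \cite{BL} of whether the tunnel-vision function of a nearly Fuchsian manifold can have a critical point.

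\begin{thebibliography}{99}

\bibitem{Ah} L.~V. Ahlfors, {\em Fundamental polyhedrons and limit point sets of Kleinian groups}, Proc. Nat. Acad. Sci. U.S.A. 55 (1966), 251--254.

\bibitem{Al} A.~D. Alexandrov, {\em A characteristic property of spheres}, Ann. Mat. Pura Appl. 58 (1962), 303--315.

\bibitem{AHS} M.~F. Atiyah, N.~J. Hitchin, and I.~M. Singer, {\em Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A 362 (1978), 425--461.

\bibitem{Be} L. Bers, {\em Simultaneous uniformization}, Bull. Amer. Math. Soc. 66 (1960), 94--97.

\bibitem{BL} C.~J. Bishop and C. LeBrun, {\em Anti-self-dual $4$-manifolds, quasi-Fuchsian groups, and almost-K\"ahler geometry}, Comm. Anal. Geom. 28 (2020), 745--780; arXiv:1708.03824.

\bibitem{Bo} C.~P. Boyer, {\em Conformal duality and compact complex surfaces}, Math. Ann. 274 (1986), 517--526.

\bibitem{BB} J.~F. Brock and K.~W. Bromberg, {\em On the density of geometrically finite Kleinian groups}, Acta Math. 192 (2004), 33--93.

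\bibitem{DF} S. Donaldson and R. Friedman, {\em Connected sums of self-dual manifolds and deformations of singular spaces}, Nonlinearity 2 (1989), 197--239.

\bibitem{HK} C.~D. Hodgson and S.~P. Kerckhoff, {\em Universal bounds for hyperbolic Dehn surgery}, Ann. of Math. 162 (2005), 367--421.

\bibitem{KT} S.~P. Kerckhoff and W.~P. Thurston, {\em Non-continuity of the action of the modular group at Bers' boundary of Teichm\"uller space}, Invent. Math. 100 (1990), 25--47.

\bibitem{K1} I. Kim, {\em Almost-K\"ahler anti-self-dual metrics}, arXiv:1511.07656.

\bibitem{K2} I. Kim, {\em Almost-K\"ahler anti-self-dual metrics on $K3\#3\CPbar$}, arXiv:1902.08929.

\bibitem{KP} J. Kim and M. Pontecorvo, {\em A new method of constructing scalar-flat K\"ahler surfaces}, J. Differential Geom. 41 (1995), 449--477.

\bibitem{Ko} K. Kodaira, {\em On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963), 79--94.

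\bibitem{L} C. LeBrun, {\em Scalar-flat K\"ahler metrics on blown-up ruled surfaces}, J. Reine Angew. Math. 420 (1991), 161--177.

\bibitem{LS} C. LeBrun and M. Singer, {\em Existence and deformation theory for scalar-flat K\"ahler metrics on compact complex surfaces}, Invent. Math. 112 (1993), 273--313.

\bibitem{M} A.~D. Magid, {\em Deformation spaces of Kleinian surface groups are not locally connected}, Geom. Topol. 16 (2012), 1247--1320; numbering as in arXiv:1003.4541.

\bibitem{RS} Y. Rollin and M. Singer, {\em Non-minimal scalar-flat K\"ahler surfaces and parabolic stability}, Invent. Math. 162 (2005), 235--270.

\bibitem{V} A.~Yu. Vesnin, {\em Three-dimensional hyperbolic manifolds of L\"obell type}, Siberian Math. J. 28 (1987), 731--734.

\end{thebibliography}

\end{document}
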